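\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cinf}{C_\infty(X)}

\title{Automatic Commutativity and Associativity\\ with and without Localizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"otz proved that a weakly localizable biadditive operation on a commutative
monoid is commutative and associative up to infinitesimals. We improve this in
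two ways. First, we remove the global hypothesis: in any monoid, each of the two
laws holds as soon as its outer factors lie below sums of localizable elements.
The error bound is explicit, and for commutators its degrees are optimal.
Second, we give a criterion that involves no localizable elements. If, for every
$x$, the elements $uv+vu$ with $x=u-v$ and $u,v\ge0$ have infimum $0$, then
$\ell(xy-yx)\le x^2+y^2$ for all $x,y$ and all $\ell\in\NN$. This extends the
Birkhoff--Pierce inequality to orders that need be neither lattice orders nor
archimedean, and it leads to a criterion for associativity. For archimedean
directed rings both criteria are strictly weaker than weak localizability, which
we show to be equivalent to embeddability into an archimedean $f$-ring. The
commutativity of archimedean localizable rings and of archimedean almost
$f$-rings thereby become cases of one theorem.
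\end{abstract}

{\small\noindent
\textbf{2020 Mathematics Subject Classification:} 06F25, 06F20, 46A40\\
\textbf{Keywords:} partially ordered ring, localizability, almost $f$-ring,
self-dual cone, commutativity, associativity}

\section{Introduction}

Order $\ZZ^n$ componentwise, write $\delta_1,\dots,\delta_n$ for its standard
basis, and take a biadditive multiplication for which products of positive
elements are positive. Suppose that every element is a difference $u-v$ of
positive elements with $uv=vu=0$. If $\delta_i-\delta_j=u-v$ is such a
decomposition and $i\ne j$, then $u\ge\delta_i$ and $v\ge\delta_j$, so
$0\le\delta_i\delta_j\le uv=0$. Hence the multiplication is commutative. This
argument depends on the lattice order, which provides a least decomposition of
each element. Nothing similar exists for a round cone, or for the cone of
nonnegative polynomials. We will see that the conclusion nevertheless holds for
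every archimedean order, even if $uv$ and $vu$ can only be made small.

Two kinds of results on automatic commutativity precede ours. The first kind
also gives associativity. It includes Kadison's theorem on algebras whose unit is
an order unit \cite{kadison} and the theorem of Birkhoff and Pierce on
archimedean $f$-rings \cite{BP}, in which commutativity comes from the inequality
$\ell|ab-ba|\le a^2+b^2$. Sch\"otz \cite[Thm.~12]{S1} derived both from a theorem
on commutative monoids: if every element lies below an element $s$ such that
$1+s$ can be cancelled from inequalities on either side (\emph{weak
localizability}), then the multiplication is commutative and associative up to
infinitesimals. He later represented the unital, commutative, associative,
archimedean rings of this type by functions \cite{S2}. Recently Turan and
G\"urk\"ok \cite{TG} characterized the associative archimedean ordered algebras
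whose Riesz completion is an $f$-algebra.

Results of the second kind give commutativity only. They concern archimedean
almost $f$-rings \cite{BH,BuH} and, more generally, the positive orthosymmetric
maps on vector lattices of Buskes and van Rooij \cite{BvR}. As is pointed out in
\cite[Sec.~4.2]{S1}, they are not covered by the theorem on localizable monoids.
Outside the lattice-ordered setting, associative rings with decompositions as in
our first paragraph were considered by Lavri\v{c} \cite{lavric} in a study of nil
radicals.

We prove two main theorems. Theorem~\ref{thm:local} is an elementwise and
quantitative form of \cite[Thm.~12]{S1} that holds in every monoid and contains
that result in its full generality. Theorem~\ref{thm:dec} replaces localizability
by a condition that we call decomposability. For archimedean rings, the resulting
criteria for commutativity and associativity are strictly weaker than weak
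localizability, and the one for commutativity also covers the results of the
second kind. For non-archimedean orders neither main theorem contains the other.

Section~\ref{sec:prelim} contains the definitions and the statements, and
Section~\ref{sec:proof} the proofs. Section~\ref{sec:app} treats rings with
orthogonal decompositions, one-sided hypotheses and polynomial inequalities, and
gives examples showing that the results are sharp. In Section~\ref{sec:loc} we
determine all weakly localizable archimedean directed rings and deduce that they
are decomposable.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Vector spaces and linear
maps are over $\QQ$ unless stated otherwise. An \emph{ordered space} is a vector
space $V$ with a convex cone $V^+\ni0$, and $x\le y$ means $y-x\in V^+$. We do not
require $\le$ to be antisymmetric; if it is, $V$ is \emph{partially ordered}. Put
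\[
 y\ll d\quad:\Longleftrightarrow\quad \ell y\le d\text{ for all }\ell\in\NN .
\]
For $k\in\NN$, the statements $y\ll kd$ and $y\ll d$ are equivalent. The space $V$
is \emph{directed} if $V=V^+-V^+$, and \emph{archimedean} if $y\ll d$ implies
$y\le0$. For linear maps, $S\le T$ means that $T-S$ is positive.

The same terms apply to a partially ordered abelian group. Such a group is
\emph{unperforated} if $kx\ge0$ with $k\in\NN$ implies $x\ge0$, and \emph{weakly
archimedean} if $y\ll d$ and $-y\ll d$ together imply $y=0$. Archimedean directed
groups have both properties, and lattice-ordered groups are unperforated
\cite[Props.~1.22 and 1.24]{goodearl}.

Let $(M,+,0)$ be a commutative monoid. As in \cite{S1}, $a\lesssim b$ means that
$ka+c+t=kb+t$ for some $c,t\in M$ and $k\in\NN$, and $a\approx b$ means that there
is $d\in M$ with
\[
 \ell a\lesssim\ell b+d\quad\text{and}\quad\ell b\lesssim\ell a+d
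 \qquad\text{for all }\ell\in\NN .
\]
We write $a\approx_d b$ to record the element $d$. Let $V_M$ be the Grothendieck
group of $M$ tensored with $\QQ$. We denote elements of $M$ and their images in
$V_M$ by the same letters and put $V_M^+=\{a/k\mid a\in M,\ k\in\NN\}$. Then $V_M$
is a directed ordered space. Two elements $a,b$ have the same image exactly if
$ka+t=kb+t$ for some $k\in\NN$ and $t\in M$. Hence
\[
 a\lesssim b\iff a\le b\text{ in }V_M,\qquad\quad
 a\approx_d b\iff \pm(a-b)\ll d\text{ in }V_M .
\]

A \emph{multiplication} on $M$ is any biadditive map $M\times M\to M$,
$(a,b)\mapsto ab$. It induces a bilinear multiplication on $V_M$ with
$V_M^+V_M^+\subseteq V_M^+$. In particular the equivalence relation $\approx$ is
compatible with products. We write $L_ax=ax$ and $R_ax=xa$. An \emph{ordered
ring} is a partially ordered abelian group $G$ with a biadditive multiplication
such that $G^+G^+\subseteq G^+$. It need not be associative, commutative or unital.

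An element $s\in M$ is \emph{left localizable} if $a+sa\lesssim b+sb$ implies
$a\lesssim b$. Equivalently, $x+sx\ge0$ implies $x\ge0$ for $x\in V_M$.
\emph{Right localizable} elements are defined symmetrically, and
\emph{localizable} means both. The monoid is \emph{weakly localizable} if each of
its elements lies below a localizable one, and \emph{strongly localizable} if all
its elements are localizable \cite[Def.~7]{S1}. Let $S_L(M)$ and $S_R(M)$ be the
sets of finite sums of left localizable and of right localizable elements,
respectively.

\begin{theorem}\label{thm:local}
Let $M$ be a commutative monoid with an arbitrary multiplication, and let
$a,b,c\in M$, $s\in S_L(M)$ and $t\in S_R(M)$. Suppose that one of the following
holds:
\begin{enumerate}
\item[(i)] $p=ab$, $q=ba$, $c=0$, and $a,b\lesssim s$ as well as $a,b\lesssim t$;
\item[(ii)] $p=(ab)c$, $q=a(bc)$, and $a\lesssim s$, $c\lesssim t$;
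\item[(iii)] $p=a(bc)$, $q=b(ac)$, and $a,b\lesssim s$.
\end{enumerate}
Then $p\approx_d q$, where $d=e+se+et$ and $e=a+b+c+p+q$.
\end{theorem}

Nothing is assumed about $b$ in (ii) or about $c$ in (iii). If $M$ is weakly
localizable, one can take for $s=t$ a localizable element above $a+b+c$. Then (i)
and (ii) give \cite[Thm.~12]{S1}.

\begin{corollary}\label{cor:cubic}
If $s$ is localizable and $a,b\lesssim s$, then $ab\approx_d ba$ with
$d=s+s(ss)+(ss)s$.
\end{corollary}
\begin{proof}
In case (i) with $t=s$ we have $e\le2s+2ss$, so
$e+se+es\le2s+6ss+2s(ss)+2(ss)s$. Moreover $ss\le s+s(ss)$, because
$(\id+L_s)(s-L_ss+L_s^2s)=s+L_s^3s\ge0$. Thus $e+se+es\le8d$.
\end{proof}

For the second main theorem, a \emph{decomposition} of an element $x$ of an
ordered space $V$ is a pair $u,v\in V^+$ with $x=u-v$.

\begin{definition}
Let $V$ and $H$ be ordered spaces, $V$ directed. A bilinear map
$\beta\colon V\times V\to H$ is \emph{decomposable} if
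$\beta(V^+,V^+)\subseteq H^+$ and the following holds for all $x\in V$ and
$h\in H$: if $h\le\beta(u,v)+\beta(v,u)$ for every decomposition $x=u-v$, then
$h\le0$.
\end{definition}

The last condition says that $0$ is an infimum of the elements
$\beta(u,v)+\beta(v,u)$. These elements need not form a downward directed set.

\begin{theorem}\label{thm:dec}
Every decomposable map $\beta\colon V\times V\to H$ satisfies
\[
 \ell\bigl(\beta(x,y)-\beta(y,x)\bigr)\le\beta(x,x)+\beta(y,y)
 \qquad\text{for all }x,y\in V,\ \ell\in\NN .
\]
\end{theorem}

\begin{corollary}\label{cor:dec}
Let $M$ be a commutative monoid with a multiplication that is decomposable on
$V_M$. Then $ab\approx_{aa+bb}ba$ for all $a,b\in M$. If the maps
$(x,y)\mapsto(bx)y$ with $b\in M$ are decomposable as well, then
$(ab)c\approx a(bc)$ for all $a,b,c\in M$.
\end{corollary}
\begin{proof}
The first claim is a case of Theorem~\ref{thm:dec}. Under the additional
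assumption the theorem also gives $(ba)c\approx(bc)a$, so
$(ab)c\approx(ba)c\approx(bc)a\approx a(bc)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Both proofs use Kantorovich's extension theorem. We include the usual argument
because our scalars are rational. Unlike \cite{S1}, we use the axiom of choice.

\begin{lemma}\label{lem:ext}
Let $U$ be a subspace of an ordered space $V$ such that every element of $V$ lies
below an element of $U$. Then every positive linear map $P$ from $U$ to a
Dedekind complete real vector lattice has a positive linear extension to $V$.
\end{lemma}
\begin{proof}
For $y\notin U$ the set $\{Pz\mid z\in U,\ z\ge y\}$ is nonempty and bounded
below. Define $Py$ as its infimum. Then $Pz'\le Py\le Pz$ whenever $z',z\in U$ and
$z'\le y\le z$, so the extension to $U+\QQ y$ is positive. Now apply Zorn's lemma.
\end{proof}

\subsection{Localizable elements}

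For an extremally disconnected compact Hausdorff space $X$, let $\Cinf$ be the set
of continuous functions $X\to[-\infty,\infty]$ that are finite on a dense open
set. Every continuous real function on a dense open subset of $X$ extends uniquely
to an element of $\Cinf$. With the operations taken pointwise where the functions
are finite, $\Cinf$ is a commutative and associative Dedekind complete $f$-algebra
without nonzero nilpotents. A function that is nonzero on a dense set is
invertible in it. The next lemma collects three classical representation theorems.

\begin{lemma}\label{lem:rep}
Let $V$ be an archimedean directed partially ordered space. There are a space $X$
as above, an order ideal $E$ of $\Cinf$, and a linear order embedding
$V\subseteq E$ such that:
\begin{enumerate}
\item[(a)] Every element of $E$ is the supremum in $E$ of a nonempty subset of
$V$, and also the infimum of one.
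\item[(b)] The elements of $V$ do not all vanish on any nonempty open subset of $X$.
\item[(c)] Every linear map $A\colon E\to E$ with $0\le A\le\id$ is multiplication
by a nonnegative element of $\Cinf$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Dedekind completion $E$ of the group $V$ is a Dedekind complete
lattice-ordered group with property (a), see \cite[Ch.~V]{fuchs}. Division by
$k\in\NN$ extends from $V$ to $E$, so $E$ is divisible and hence a real vector
lattice. By the Maeda--Ogasawara theorem \cite[\S50]{LZ}, it is an order dense
ideal of some $\Cinf$. Together with (a), this gives (b). A map as in (c) is
$\RR$-linear by positivity and is an orthomorphism of $E$. Orthomorphisms are
multiplication operators in this representation \cite{BK,CD}.
\end{proof}

A linear map $J$ of an ordered space into itself will be called a
\emph{denominator} if $J\ge\id$ and if $Jx\ge0$ implies $x\ge0$. Thus $s$ is left
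localizable exactly if $\id+L_s$ is a denominator. A product $J_1\cdots J_r$ of
denominators is a denominator. It lies above $\id+\sum_i(J_i-\id)$, and in
particular above each factor.

The idea of extending the inverse of a denominator is taken from
\cite[Prop.~16]{S1}, where it is applied to one extremal functional at a time. We
extend the inverse itself, with values in the Dedekind completion.

\begin{proposition}\label{prop:mult}
Let $V\subseteq\Cinf$ be as in Lemma~\ref{lem:rep}, let $J$ be a denominator on
$V$, and let $T\colon V\to V$ be linear with $0\le T\le J$. Then there is
$\tau\in\Cinf^+$ with $Tx=\tau x$ for all $x\in V$.
\end{proposition}
\begin{proof}
The map $J$ is injective, and $Jx\mapsto x$ is positive on $J(V)$. Every element
of $E$ lies below an element of $J(V)$. So Lemma~\ref{lem:ext} gives a positive
map $P\colon E\to E$ with $PJx=x$ for $x\in V$. By the same lemma, $PT$ and
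$P(J-T)$ extend from $V$ to positive maps $A,B\colon E\to E$.

The positive map $A+B$ fixes $V$. Hence $x\le(A+B)f\le x'$ whenever $f\in E$,
$x,x'\in V$ and $x\le f\le x'$, and (a) gives $A+B=\id$. By (c) there is
$p_T\in\Cinf^+$ with $PTx=p_Tx$ for $x\in V$. The same argument with $\id$ in place
of $T$ gives $p\in\Cinf^+$ with $Px=px$ for $x\in V$. As $Jx$ and $Tx$ belong to
$V$, we obtain
\[
 p\cdot Jx=x\quad\text{and}\quad p\cdot Tx=p_Tx\qquad\text{for all }x\in V .
\]
By the first identity and (b), $p$ is nonzero on a dense set. Put $\tau=p_T/p$.
\end{proof}

For general orders we will pass to an archimedean quotient of a subspace. The
following lemma controls what is lost in this step.

\begin{lemma}\label{lem:absorb}
Let $J$ be a denominator on an ordered space, and suppose that $0\le f$, $y\le f$
and $Jf\le g$. If $y\ll Jg$, then $y\ll g$.
\end{lemma}
\begin{proof}
Put $S=J-\id$ and let $n\in\NN$. The binomial theorem gives $nS^n\le J^{n+1}$. The
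map $R=J^n-S^n=\sum_{i=0}^{n-1}J^iS^{n-1-i}$ satisfies $0\le R\le nJ^{n-1}$. From
$y\le f$ and $y\le n^{-2}Jg$ we get
\[
 J^ny=S^ny+Ry\le S^nf+n^{-2}RJg\le\tfrac1nJ^{n+1}f+\tfrac1nJ^ng\le\tfrac2nJ^ng .
\]
Cancelling $J^n$ gives $y\le\frac2ng$ for every $n$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $J_1,\dots,J_r$, $r\ge1$, be denominators on an ordered space $V$. Let
$e\in V^+$ and $d\in V$ satisfy $J_ie\le d$ for all $i$. Then there are a subspace
$W$ containing the order interval $[-e,e]$, a space $X$ as above, and a positive
linear map $\pi\colon W\to\Cinf$ such that:
\begin{enumerate}
\item[(a)] Every linear $T\colon V\to V$ with $0\le T\le\sum_i(J_i-\id)$ leaves $W$
invariant, and there is $\tau\in\Cinf^+$ with $\pi(Ty)=\tau\pi(y)$ for all $y\in W$.
\item[(b)] If $y\in W$, $y\le e$ and $\pi(y)\le0$, then $y\ll d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal J$ be the set of all finite products of the $J_i$. Any two of its
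elements lie below their product. Hence
\[
 W=\{y\in V\mid \pm y\le kJe\text{ for some }k\in\NN,\ J\in\mathcal J\}
\]
is a directed subspace. It is invariant under every positive map that lies below
an element of $\mathcal J$. Put
\[
 Q=\{y\in W\mid -y\ll z\text{ for some }z\in W^+\}.
\]
This is a convex cone containing $W^+$, and every positive linear map $W\to W$
preserves it. We claim:
\begin{equation}\label{eq:claim}
 \text{If }y\in-Q,\ \ y\le f,\ \ e\le f,\ \text{ and }J_if\le g\text{ for all }i,
 \text{ then }y\ll g .
\end{equation}
Indeed, the definitions of $Q$ and $W$ and the inequality $e\le g$ give
$y\ll J_{i_1}\cdots J_{i_m}g$ for some indices. The element
$g'=J_{i_2}\cdots J_{i_m}g$ satisfies $J_{i_1}f\le g\le g'$. So $y\ll g'$ by
Lemma~\ref{lem:absorb}, and induction on $m$ proves \eqref{eq:claim}.

Next we show that the order defined by $Q$ is archimedean. Let $y,z\in W$ satisfy
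$z-\ell y\in Q$ for all $\ell\in\NN$. After enlarging $z$ we may assume $z\in W^+$.
Choose $f\in W$ above $e$ and $y$, and put $g=\sum_iJ_if\in W^+$. For each $\ell$,
the element $y-z/\ell$ lies in $-Q$ and below $f$. By \eqref{eq:claim},
$\ell(y-z/\ell)\le g$. Thus $y\ll z+g$, and so $y\in-Q$.

Every $J\in\mathcal J$ is also a denominator for $Q$. To see this, let $y\in W$ and
$-Jy\ll z$ with $z\in W^+$. Then $-Jy\ll Jz$, and so $-y\ll z$.

It follows that $W/(Q\cap-Q)$, ordered by the image of $Q$, is an archimedean
directed partially ordered space. Let $\pi$ be the quotient map followed by the
embedding of Lemma~\ref{lem:rep}. A map $T$ as in (a) satisfies
$0\le T\le J_1\cdots J_r$. These maps and inequalities descend to the quotient, so
(a) follows from Proposition~\ref{prop:mult}. Finally, $\pi(y)\le0$ means
$y\in-Q$, so (b) is \eqref{eq:claim} with $f=e$ and $g=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
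Write $s=\sum_js_j$ and $t=\sum_kt_k$ with $s_j$ left localizable and $t_k$ right
localizable. Apply Proposition~\ref{prop:local} to $V_M$, to the given $e$ and $d$,
and to the denominators $\id$, $\id+L_{s_j}$ and $\id+R_{t_k}$. The elements
$a,b,c,p,q$ lie in $W$, and $\pm(p-q)\le e$. By part (b) it suffices to show
$\pi(p)=\pi(q)$.

By part (a), every $m\in M$ with $m\lesssim s$ has a function $\lambda_m$ with
$\pi(my)=\lambda_m\pi(y)$ for $y\in W$. Likewise every $m\lesssim t$ has a function
$\rho_m$ with $\pi(ym)=\rho_m\pi(y)$. In case (ii), both $\pi(p)$ and $\pi(q)$ equal
$\lambda_a\rho_c\pi(b)$. In case (iii), both equal $\lambda_a\lambda_b\pi(c)$. In
case (i),
\[
 D:=\pi(ab)-\pi(ba)=(\lambda_a-\rho_a)\pi(b)=(\rho_b-\lambda_b)\pi(a).
\]
Also $(\lambda_a-\rho_a)\pi(a)=\pi(aa)-\pi(aa)=0$. Multiplying the two expressions
for $D$ therefore gives $D^2=0$, and so $D=0$.
\end{proof}

\subsection{Decomposable maps}

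In this subsection $\beta\colon V\times V\to H$ is decomposable. We abbreviate
$xy=\beta(x,y)$, $x^2=xx$, $x\circ y=xy+yx$ and $[x,y]=xy-yx$.

\begin{lemma}\label{lem:rough}
For all $x,y\in V$ we have $x^2\ge0$, and each of $\pm x\circ y$, $\pm[x,y]$ and
$\pm xy$ lies below $x^2+y^2$.
\end{lemma}
\begin{proof}
Every decomposition $x=u-v$ satisfies
\begin{equation}\label{eq:pyth}
 u^2+v^2=x^2+u\circ v .
\end{equation}
Thus $-x^2\le u\circ v$ for all decompositions, and so $x^2\ge0$. Applied to
$x\mp y$, this gives $\pm x\circ y\le x^2+y^2$. For decompositions $x=u-v$ and
$y=u'-v'$, positivity of $\beta$ now yields
\[
 [x,y]\le(u+v)\circ(u'+v')\le(u+v)^2+(u'+v')^2
 =x^2+y^2+2\,u\circ v+2\,u'\circ v' .
\]
Decomposability, used first for $x$ and then for $y$, removes the last two terms.
It remains to note that $-[x,y]=[y,x]$ and $2xy=x\circ y+[x,y]$.
\end{proof}

We first treat real-valued maps. The end of the next proof shows that a
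skew-adjoint operator in the ideal center \cite{wils} of a self-dual cone is zero.
This fact belongs to the theory of self-dual cones, cf.\ \cite{boes}. We derive it
from the binomial identity that is used for positivity of squares in
\cite[Lemma~3.1]{SS} and in \cite{S2}.

\begin{proposition}\label{prop:scalar}
If $H=\RR$ with its usual order, then $\beta$ is symmetric.
\end{proposition}
\begin{proof}
The symmetric form $\langle x,y\rangle=\frac12x\circ y$ is positive semidefinite by
Lemma~\ref{lem:rough}. The Hausdorff completion of $V$ with respect to it is a real
Hilbert space $\mathcal H$. Lemma~\ref{lem:rough}, applied to $qx$ and $y/q$ for
rational $q>0$, gives $\frac12|[x,y]|\le\|x\|\,\|y\|$. So there is a bounded
operator $T=-T^*$ on $\mathcal H$ with $\langle Tx,y\rangle=\frac12[x,y]$ for
$x,y\in V$. Let $K$ be the closure of the image of $V^+$. It is a convex cone, and
$\langle K,K\rangle\subseteq[0,\infty)$.

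We show that $K$ is self-dual. Let $\xi\in\mathcal H$ satisfy
$\langle\xi,v\rangle\ge0$ for all $v\in V^+$, and let $\varepsilon>0$. Choose
$x\in V$ with $\|x-\xi\|\le\varepsilon$, and a decomposition $x=u-v$ with
$\langle u,v\rangle\le\varepsilon^2$. Then
\[
 0\le\langle\xi,v\rangle\le\langle x,v\rangle+\varepsilon\|v\|
 \le\varepsilon^2-\|v\|^2+\varepsilon\|v\| .
\]
Hence $\|v\|\le2\varepsilon$ and $\|\xi-u\|\le3\varepsilon$. This proves $\xi\in K$.

For $u,v\in V^+$ we have $\langle(1+T)u,v\rangle=uv\ge0$ and
$\langle(1-T)u,v\rangle=vu\ge0$. By self-duality and continuity, $1+T$ and $1-T$
map $K$ into $K$. Therefore so does
\[
 \sum_{j=0}^n\binom nj(2j-n)^2(1+T)^j(1-T)^{n-j}=2^nn\bigl(1+(n-1)T^2\bigr)
\]
for every $n\in\NN$. (This polynomial identity expresses the second moment of a sum
of $n$ independent random signs with a common mean.) For $\xi\in K$ we conclude that
\[
 0\le\langle\xi+(n-1)T^2\xi,\xi\rangle=\|\xi\|^2-(n-1)\|T\xi\|^2
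\]
for all $n$, so $T\xi=0$. As $V$ is directed, $T=0$.
\end{proof}

In general $H$ may have no nonzero positive real functionals, and those that exist
need not preserve infima. We will therefore construct a functional on a subspace
of $H$ that preserves countably many of the infima, and choose these infima in the
course of the construction.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Fix $x,y\in V$ and $\ell\in\NN$. Put $e=x^2+y^2$ and $g_0=[x,y]-e/\ell$. By
Lemma~\ref{lem:rough}, $e\ge0$ and $g_0\le e$. Suppose that $g_0\not\le0$.

We recursively choose elements $x_n\in V$, decompositions $x_n=u_n-v_n$, and
elements $g_n\not\le0$ of $H$, for $n\in\NN_0$. Given $g_n$ and $x_n$,
decomposability provides a decomposition with $\frac12g_n\not\le u_n\circ v_n$. We
put
\begin{equation}\label{eq:rec}
 g_{n+1}=\tfrac12g_n-u_n\circ v_n\not\le0 .
\end{equation}
To specify the $x_n$, partition $\NN_0$ into infinite sets $I_0,I_1,\dots$ with
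$\min I_m\ge m$. At the beginning of step $m$, the countable space
\[
 W_m=\operatorname{span}_\QQ\bigl(\{x,y\}\cup\{u_i,v_i\mid i<m\}\bigr)
\]
is known. At that moment we choose $(x_n)_{n\in I_m}$ so that it lists every
element of $W_m$ infinitely often. Then $x_n$ is available at step $n$ and lies in
$W_n$. Every element of $W=\bigcup_mW_m$ equals $x_n$ for infinitely many $n$. In
particular, $W$ with the cone $W\cap V^+$ is directed.

By \eqref{eq:rec} we have $g_n\le2^{-n}e$, and the cones $H^++\QQ_{\ge0}\,g_n$
increase with $n$. Let $Q$ be their union and $\preccurlyeq$ the order that it
defines on $H$. Since all $g_n$ belong to $Q$,
\begin{equation}\label{eq:small}
 e/\ell\preccurlyeq[x,y]\qquad\text{and}\qquad
 0\preccurlyeq u_n\circ v_n\preccurlyeq\tfrac12g_n\preccurlyeq2^{-n}e .
\end{equation}
Moreover $-e\notin Q$. Otherwise $qg_n\le-e$ for some $n$ and some rational
$q\ge0$, and adding $g_n\le e$ would give $g_n\le0$. Hence $qe\mapsto q$ is a
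well-defined $\preccurlyeq$-positive functional on $\QQ e$. By Lemma~\ref{lem:ext}
it extends to a $\preccurlyeq$-positive linear map $\varphi\colon H_e\to\RR$, where
\[
 H_e=\{h\in H\mid \pm h\preccurlyeq ke\text{ for some }k\in\NN\}.
\]

Put $U=\{z\in V\mid z^2\in H_e\}$. By Lemma~\ref{lem:rough} we have
$0\le(z+z')^2\le2z^2+2z'^2$ and $\pm zz'\le z^2+z'^2$. So $U$ is a subspace and
$\beta(U,U)\subseteq H_e$. Clearly $x,y\in U$. If $x_n\in U$, then $u_n,v_n\in U$ by
\eqref{eq:pyth} and \eqref{eq:small}. Induction gives $W\subseteq U$.

Thus $(z,z')\mapsto\varphi(zz')$ is a positive real-valued bilinear map on $W$. It
is decomposable, because $\varphi(u_n\circ v_n)\le2^{-n}$ and each element of $W$
occurs infinitely often among the $x_n$. Proposition~\ref{prop:scalar} gives
$\varphi([x,y])=0$. But $\varphi([x,y])\ge1/\ell$ by \eqref{eq:small}, a
contradiction.
\end{proof}

\section{Applications}\label{sec:app}

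\subsection{Orthogonal decompositions}

Call a decomposition $x=u-v$ in an ordered ring \emph{orthogonal} if $uv=vu=0$.

\begin{theorem}\label{thm:orth}
Let $G$ be an unperforated ordered ring in which every element has an orthogonal
decomposition. Then $\ell(xy-yx)\le x^2+y^2$ for all $x,y\in G$ and $\ell\in\NN$.
If $G$ is also weakly archimedean, then $G$ is commutative, and it is associative
if and only if $(cu)v=0$ for all $c,u,v\in G^+$ with $uv=0$.
\end{theorem}
\begin{proof}
As $G$ is directed and unperforated, it is order embedded in
$V_{G^+}=G\otimes\QQ$. Every element of this space has an orthogonal decomposition,
so the multiplication is decomposable. Theorem~\ref{thm:dec} gives the inequality,
and hence commutativity in the weakly archimedean case.

The last condition is clearly necessary for associativity. If it holds, then
$(cu)v=(cv)u=0$ for every orthogonal decomposition and every $c\in G^+$. So
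$(x,y)\mapsto(cx)y$ is decomposable, and Theorem~\ref{thm:dec} gives $(cx)y=(cy)x$.
By additivity this holds for all $c\in G$, and then $(xy)z=(yx)z=(yz)x=x(yz)$.
\end{proof}

An almost $f$-ring is a lattice-ordered ring in which $u\wedge v=0$ implies
$uv=0$. There the decomposition into positive and negative part is orthogonal. So
Theorem~\ref{thm:orth} contains the commutativity of archimedean almost $f$-rings,
associative or not. In the same way Theorem~\ref{thm:dec} contains the symmetry
theorem of \cite{BvR}. In a lattice-ordered ring it is enough to ask for
decompositions with $uv=0$. In general both products are needed:

\begin{example}
Order $\RR\oplus\CC$ by the cone $\{(t,z)\mid|z|\le t\}$ and put
\[
 (t,z)(t',z')=\bigl(tt'+\operatorname{Im}(z\overline{z'}),\,0\bigr).
\]
This is a non-commutative archimedean directed ordered ring. Nevertheless every
$x=(t,z)$ has a decomposition with $uv=0$. If $|z|\le|t|$, take $u=0$ or $v=0$.
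Otherwise choose $\alpha,\gamma\ge0$ with $\alpha-\gamma=t$ and
$\alpha^2+\gamma^2=|z|^2$, put $\zeta=z/(\alpha-\mathrm i\gamma)$, and take
$u=\alpha(1,\zeta)$ and $v=\gamma(1,\mathrm i\zeta)$.
\end{example}

\subsection{One-sided localizability}

In the presence of a unit, localizability is needed on one side only.

\begin{corollary}
Let $M$ be a commutative monoid with a multiplication that has a right unit $1$.
If every element of $M$ lies below a sum of left localizable elements, then
$ab\approx ba$ and $(ab)c\approx a(bc)$ for all $a,b,c\in M$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:local}(iii) with $t=0$ gives $ab=a(b1)\approx b(a1)=ba$, and then
$(ab)c\approx c(ab)\approx a(cb)\approx a(bc)$.
\end{proof}

The unit cannot be omitted. On $\NN_0^2$ with the non-commutative multiplication
$(a_1,a_2)b=a_1b$, every element is left localizable and $\approx$ is equality.

\subsection{Polynomial inequalities and the size of the error}

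Under the hypothesis of \cite[Thm.~12]{S1}, the commutative and associative laws
are instances of a general transfer of inequalities from $\RR$.

\begin{theorem}
Let $M$ be weakly localizable. Let $p$ and $q$ be finite sums of nonempty,
arbitrarily bracketed products of $n$ variables, and suppose that $p\le q$ as
functions on $[0,\infty)^n$. Then for every $a\in M^n$ there is $d\in M$ with
$\ell\,p(a)\lesssim\ell\,q(a)+d$ for all $\ell\in\NN$.
\end{theorem}
\begin{proof}
Let $F$ consist of the $a_i$ and of all products formed in the evaluation of $p(a)$
and $q(a)$. Put $e=p(a)+q(a)+\sum_{f\in F}f$ and choose a localizable $s\gtrsim e$.
Apply Proposition~\ref{prop:local} to $\id+L_s$ and $\id+R_s$, with $d=e+se+es$. In
the notation of the proof of Theorem~\ref{thm:local}, all $f,g\in F$ satisfy
\[
 \pi(fg)=\lambda_f\pi(g),\qquad\lambda_f\pi(e)=\pi(fe)=\rho_e\pi(f),\qquad
 0\le\pi(f)\le\pi(e).
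\]
Evaluate at a point of the dense open set on which these finitely many functions
are finite. Put $w=\rho_e/\pi(e)$ if $\pi(e)>0$ at this point, and $w=0$ otherwise.
In both cases $w\ge0$ and $\pi(fg)=w\pi(f)\pi(g)$ there. If
$\alpha\in[0,\infty)^n$ is the vector of values of the $\pi(a_i)$, then
$\pi(p(a)-q(a))$ takes the value $w^{-1}(p-q)(w\alpha)$, read as a polynomial in
$w$. This polynomial is nonpositive for $w>0$, and hence also for $w=0$. So
$\pi(p(a)-q(a))\le0$, and Proposition~\ref{prop:local}(b) applies.
\end{proof}

The error bound in Corollary~\ref{cor:cubic} has terms of degree one and three,
whereas the one in Corollary~\ref{cor:dec} is quadratic. This difference cannot be
avoided, even for associative, unital, strongly localizable multiplications.

\begin{example}\label{ex:skew}
Let $\sigma$ be the nontrivial automorphism of $\QQ(\sqrt2)$, and let $A$ be the
skew polynomial ring over this field with $zk=\sigma(k)z$. Call $k$ totally
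positive if $k>0$ and $\sigma(k)>0$. Let $M_\infty$ consist of $0$ and the
polynomials whose highest nonzero coefficient is totally positive. Define $M_0$ in
the same way with the lowest nonzero coefficient.

Let $M$ be either of these sets. It is closed under sums and products, and
$a\lesssim b$ means $b-a\in M$. For $0\ne m\in M$ and $x\in A$, each of $mx\in M$
and $xm\in M$ is equivalent to $x\in M$. So $M$ is strongly localizable.

Take $a=(2+\sqrt2)z$, $b=z$ and $s=4z$. Then $a,b\lesssim s$ and
$ab-ba=2\sqrt2\,z^2$. For fixed $k$ and large $\ell$, the number $k+2\sqrt2\,\ell$
is nonzero and not totally positive. Hence $ab\approx_dba$ in $M_\infty$ forces
$\deg d\ge3$, and in $M_0$ it forces $d$ to have a nonzero term of degree at most
$1$. So neither the linear term nor the cubic terms in Corollary~\ref{cor:cubic}
can be replaced by a multiple of $ss$. By Corollary~\ref{cor:dec}, these two
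multiplications are not decomposable.
\end{example}

\section{On localizability and decomposability}\label{sec:loc}

The orders in Example~\ref{ex:skew} are not archimedean. For archimedean orders we
can describe the weakly localizable rings completely and compare the two
hypotheses.

\begin{theorem}\label{thm:structure}
Let $G$ be an archimedean directed ordered ring, and represent $V=G\otimes\QQ$ in
$\Cinf$ as in Lemma~\ref{lem:rep}. The following are equivalent:
\begin{enumerate}
\item[(i)] $G^+$ is weakly localizable.
\item[(ii)] Every element of $G^+$ lies below an element of $S_L(G^+)$ and below an
element of $S_R(G^+)$.
\item[(iii)] There is $w\in\Cinf^+$ such that the product of any $x,y\in V$ is the
pointwise product $w\cdot x\cdot y$.
\item[(iv)] $G$ is isomorphic, as an ordered ring, to a subring of an archimedean
$f$-ring.
\end{enumerate}
If they hold, then $G^+$ satisfies both hypotheses of Corollary~\ref{cor:dec}.
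\end{theorem}
\begin{proof}
Since $G$ is unperforated, $V=V_{G^+}$ is an archimedean directed partially ordered
space in which $G$ is order embedded. So Lemma~\ref{lem:rep} applies.

Clearly (i) implies (ii). Next, (iii) implies (iv), because $\Cinf$ with the
product $(f,g)\mapsto w\cdot f\cdot g$ is an archimedean $f$-ring. The positive
cone of an $f$-ring is strongly localizable \cite[Prop.~26]{S1}, so (iv) implies
(i).

Assume (ii). By Proposition~\ref{prop:mult}, the maps $L_a$ and $R_a$ with
$a\in V^+$ are multiplications by functions $\lambda_a,\rho_a\in\Cinf^+$. These
satisfy $\lambda_a\cdot b=\rho_b\cdot a$ for $a,b\in V^+$. Choose a maximal family
of disjoint nonempty clopen sets $U_i$, each with an element $b_i\in V^+$ such that
$0<b_i<\infty$ and $\rho_{b_i}<\infty$ on $U_i$. Its union is dense by
Lemma~\ref{lem:rep}(b). So there is $w\in\Cinf^+$ that equals $\rho_{b_i}/b_i$ on
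each $U_i$. Then $\lambda_a=w\cdot a$ on each $U_i$, and hence everywhere. This
proves (iii).

Finally assume (iii). Each map in Corollary~\ref{cor:dec} has the form
$(x,y)\mapsto w'\cdot x\cdot y$ with $w'\in\Cinf^+$. Let $x,h\in V$ satisfy
$h\le2w'\cdot u\cdot v$ for all decompositions $x=u-v$, and suppose $h\not\le0$.
There are a nonempty clopen set $U$ and constants $\delta,k>0$ such that
$h\ge\delta$, $w'\le k$ and $|x|\le k$ on $U$.

Let $\varepsilon>0$. The function $x_+=x\vee0$ is the infimum, in the ideal $E$, of
the elements $u\in V$ above it. These cannot all lie above $x_++\varepsilon1_U$. So
one of them satisfies $r:=u(\xi)-x_+(\xi)<\varepsilon$ at some point $\xi\in U$.
With $v=u-x\in V^+$ we get
\[
 \delta\le2w'(\xi)u(\xi)v(\xi)=2w'(\xi)\,r\,\bigl(|x(\xi)|+r\bigr)
 \le2k\varepsilon(k+\varepsilon).
\]
This is false for small $\varepsilon$. Hence the maps are decomposable.
\end{proof}

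\begin{remark}
For unital commutative associative rings, a representation by functions is the
main theorem of \cite{S2}. Theorem~\ref{thm:structure} needs none of these three
assumptions.

Turan and G\"urk\"ok \cite[Sec.~3]{TG} embed an archimedean directed ordered
algebra into an $f$-algebra under three assumptions. The algebra is associative,
multiplications by positive elements are Riesz homomorphisms, and a sign condition
holds: for all $x$ and all $c\ge0$, an element that lies below all upper bounds of
$\{0,x\}$ and below all upper bounds of $\{0,-cx\}$ is $\le0$, and likewise with
$xc$. If $x+cx\le0$, then $x$ is such an element. So the sign condition implies
strong localizability, and by Theorem~\ref{thm:structure} it alone yields an
embedding into an archimedean $f$-ring.
\end{remark}

The last assertion of Theorem~\ref{thm:structure} has no converse:

\begin{example}
Let $G$ be the direct sum of $\RR$ and the real symmetric $n\times n$ matrices,
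$n\ge2$. Call $(\alpha,x)$ positive if $\alpha\ge0$ and $x$ is positive
semidefinite, and put $(\alpha,x)(\alpha',x')=(\operatorname{tr}(xx'),0)$. This is
an archimedean directed ordered ring that is not lattice-ordered. The spectral
theorem provides orthogonal decompositions, and all products of three factors
vanish. So both hypotheses of Corollary~\ref{cor:dec} hold. But $G^+$ is not weakly
localizable. Otherwise Theorem~\ref{thm:structure}(iii) would give
$w^2\cdot g^3=0$, and hence $w\cdot g^2=0$, for all $g\in G$, whereas $G$ has
nonzero squares. For archimedean directed rings, Corollary~\ref{cor:dec} is
therefore strictly more general than \cite[Thm.~12]{S1}.
\end{example}

\end{document}
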